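# Wick–Euler schemes for fractional linear systems: non-commuting coefficients, sharp rates, and the threshold H = 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Parczewski proved that a random-walk Euler scheme with discrete Wick products converges for constant-coefficient linear systems driven by one fractional Brownian motion with $H>1/2$. We prove convergence for every $H>1/4$, for any number of noises, for time-dependent non-commuting coefficients, and for general innovations. We also determine the sharp order of the time-stepping error. The threshold is exact: for geometric fractional Brownian motion, the scheme acquires an independent lognormal factor at $H=1/4$ and tends to zero in probability for $H<1/4$. For one noise and a polynomial scheme of order $q-1$, the same transition occurs at $H=1/(2q)$.

## 1. Introduction

### 1.1 Setting

Fix $H\in(0,1)$. Let $W^1,\dots,W^d$ be independent Brownian motions. Independent fractional Brownian motions are given by $B^\alpha_t=\int_0^t z(t,s)\,dW^\alpha_s$, where [NVV]

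$$z(t,s)=c_H\Big[(t/s)^{H-\frac12}(t-s)^{H-\frac12}-(H-\tfrac12)s^{\frac12-H}\int_s^t u^{H-\frac32}(u-s)^{H-\frac12}du\Big]\tag{1.1}$$

for $0<s<t$, and $z=0$ otherwise. Here $c_H^2=2H\Gamma(\frac32-H)/(\Gamma(H+\frac12)\Gamma(2-2H))$.

Put $t_l=l/n$. The intervals $[t_{l-1},t_l]$, $1\le l\le n$, are *cells*, and a union of consecutive cells is a *grid interval*. Let $\xi_i^\alpha$ be independent copies of a variable $\xi$ with mean $0$ and variance $1$. Sottinen's walk [So] and its increments are

$$B^{n,\alpha}_t=\sum_{i=1}^n\xi_i^\alpha\,\sqrt n\int_{t_{i-1}}^{t_i}z(\lfloor nt\rfloor/n,s)\,ds,\qquad \Delta^\alpha_l=B^{n,\alpha}_{t_l}-B^{n,\alpha}_{t_{l-1}}.$$

For a set $U$ of indices $(i,\alpha)$, write $\xi_U=\prod_U\xi_i^\alpha$. These variables are orthonormal, and their linear combinations are called *Walsh polynomials*. The discrete Wick product is the bilinear extension of

$$\xi_U\diamond\xi_{U'}=\mathbf 1_{\{U\cap U'=\emptyset\}}\,\xi_{U\cup U'}.$$

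Let $A_0,\dots,A_d$ be Lipschitz square-matrix-valued functions on $[0,1]$. We study the Wick–Itô equation

$$dX_t=A_0(t)X_t\,dt+\sum_{\alpha=1}^dA_\alpha(t)X_t\,d^\diamond B^\alpha_t,\qquad X_0=x,\tag{1.2}$$

with deterministic $x$, and the scheme

$$X^n_{t_l}=X^n_{t_{l-1}}+\tfrac1nA_0(t_{l-1})X^n_{t_{l-1}}+\sum_{\alpha=1}^d A_\alpha(t_{l-1})X^n_{t_{l-1}}\diamond\Delta_l^\alpha,\qquad X_0^n=x.\tag{1.3}$$

Discrete processes are extended to be constant on $[t_{l-1},t_l)$. For functional convergence we assume

$$E|\xi|^p<\infty\quad\text{for some }p\ge2\text{ with }pH>1.\tag{M}$$

This is automatic if $H>1/2$ or if $\xi$ is bounded.

### 1.2 Previous results

Bender and Parczewski [BP1] proved weak convergence of (1.3) for $H>1/2$, $d=1$ and Bernoulli innovations. They treated constant-coefficient systems without drift, scalar equations with drift, and related Wick power series. Their Proposition 4 bounds the $L^2$ distance between the scheme and the corresponding discrete Wick power series by $Cn^{1/2-H}$.

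Parczewski [P1–P4] extended the convergence of the walk and of its discrete Wick functionals to all $H\in(0,1)$, including correlated geometric fractional Brownian motions. These limit theorems concern explicit Wick functionals of Wiener integrals. A solution of (1.2) with non-commuting coefficients has no such closed form in general. Convergence of discrete chaos expansions for general walks is developed in [BP2].

The thesis [P1] also studies Wick difference equations and a rate for geometric fractional Brownian motion. I have not had access to its full text, so I claim no priority for the convergence and rate statements in that scalar Euler case.

With exact Gaussian noise, scalar quasilinear Wick equations are approximated in [MS] for $H\ge1/2$ and in [ELS] for all $H$. Both use the exact Wick exponential as an integrating factor.

For *pathwise* equations, which differ from (1.2), see [BRT] for a Donsker theorem with $H\in(1/3,1/2)$. See [HLN, LT] for modified Euler schemes with $H>1/3$, where the rates $r_n$ below also occur. The chaos expansion of the signature for $H>1/4$ is computed in [CF]. Independent Brownian corrections to Gaussian Riemann sums at the exponent $1/4$ appear in [BS, NR].

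### 1.3 New results

Let $\zeta_i^\alpha=\sqrt n\,(W^\alpha_{t_i}-W^\alpha_{t_{i-1}})$. For a square-integrable functional $F$ of $W$, define its discretized chaos expansion by

$$J_nF=\sum_UE[F\zeta_U]\,\xi_U.$$

At grid times, $J_n$ sends a Wick power series in $B_t$ to the same discrete Wick power series in $B^n_t$. Let $\hat X^n$ denote the scheme (1.3) with the Gaussian Wick product and the exact increments $\delta^\alpha_l=B^\alpha_{t_l}-B^\alpha_{t_{l-1}}$. For $n\ge2$ put

$$r_n=\begin{cases}n^{1/2-2H},&H<3/4,\\ n^{-1}\sqrt{\log n},&H=3/4,\\ n^{-1},&H>3/4.\end{cases}$$

**Theorem 1.** *Let $1/4<H<1$. No commutativity of the $A_\alpha(t)$ is assumed.*

*(a) Equation (1.2) has a unique square-integrable solution, and it has a continuous version. The finite-dimensional distributions of $(B^n,X^n)$ converge to those of $(B,X)$. Under (M), the convergence holds in the Skorokhod space.*

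*(b) For every $p\ge2$,*
$$\max_l\|\hat X^n_{t_l}-X_{t_l}\|_{L^p}\le Cr_n.$$
*If $E|\xi|^p<\infty$, then also*
$$\max_l\|X^n_{t_l}-J_nX_{t_l}\|_{L^p}\le Cr_n.$$

*(c) If $H\ne1/2$, then for $dX=X\,d^\diamond B$, $X_0=1$, there is $c>0$ such that $\|X^n_1-J_nX_1\|_{L^2}\ge cr_n$ for all large $n$.*

The second estimate in (b) concerns the quantity bounded by $Cn^{1/2-H}$ in [BP1]. It measures the time-stepping error, not a distance between the laws of $X^n$ and $X$.

The next theorem shows that the range of $H$ in Theorem 1 cannot be enlarged. Let $d=1$, and let $R$ be a real polynomial with

$$R(y)e^{-y}=1+\kappa y^q+O(y^{q+1}),\qquad q\ge2,\quad\kappa\ne0.$$

The Euler scheme corresponds to $R(y)=1+y$, $q=2$, $\kappa=-1/2$. The Taylor polynomial of $e^y$ of degree $q-1$ has $\kappa=-1/q!$. Writing $R^\diamond$ for evaluation with Wick powers, set

$$S^n_t=R^\diamond(\Delta_{\lfloor nt\rfloor})\diamond\cdots\diamond R^\diamond(\Delta_1).$$

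Let $S^n_{t,k}$ be its homogeneous component of degree $k$. Given vectors $c_{n,k}\to c_k$ with $|c_{n,k}|\le C^{k+1}$, define

$$F^n_t=\sum_kc_{n,k}S^n_{t,k},\qquad \bar F^n_t=\sum_k\frac{c_{n,k}}{k!}(B^n_t)^{\diamond k}.$$

For $R(y)=1+y$ these are the two series of [BP1, Theorems 1 and 2]. For $c_{n,k}=A^kx$, the process $F^n$ is the scheme $F^n_{t_l}=R^\diamond(A\Delta_l)\diamond F^n_{t_{l-1}}$ for $dX=AX\,d^\diamond B$.

To define the limiting variance, put $g_{-1}=0$, and for $j\ge0$ put $g_j=c_H\int_j^{j+1}y^{H-1/2}dy$ and $\theta_j=g_j-g_{j-1}$. Let $\mathcal P_q$ be the family of $q$-element subsets of $\{0,1,2,\dots\}$ that contain $0$. Set

$$\tau(D)=\sum_{j\ge0}\prod_{h\in D}\theta_{j+h},\qquad \sigma^2=(q!)^2\sum_{D\in\mathcal P_q}\tau(D)^2,\qquad\varepsilon_n=n^{1/2-qH}.$$

**Theorem 2.** *Let $0<H<1/2$ and assume (M). Then $0<\sigma<\infty$. Let $\widetilde W$ be a Brownian motion independent of $B$.*

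*(i) If $H>1/(2q)$, then in the Skorokhod space*
$$\Big(F^n,\ \frac{F^n-\bar F^n}{\varepsilon_n}\Big)\Rightarrow\Big(\sum_k\frac{c_k}{k!}B^{\diamond k},\ \ \kappa\sigma\widetilde W\sum_k\frac{c_{k+q}}{k!}B^{\diamond k}\Big).$$

*(ii) If $H=1/(2q)$, then in the Skorokhod space*
$$F^n\Rightarrow\sum_{a,b\ge0}\frac{c_{a+qb}}{a!\,b!}\,B^{\diamond a}\,(\kappa\sigma\widetilde W)^{\diamond b}.$$
*In particular, $S^n$ converges to $\exp\big(B_t-\tfrac12t^{2H}+\kappa\sigma\widetilde W_t-\tfrac12\kappa^2\sigma^2t\big)$.*

*(iii) If $H<1/(2q)$, then for every $t\in(0,1]$ we have $S^n_t\to0$ and $|S^n_{t,q}|\to\infty$ in probability, although $ES^n_t=1$.*

Thus, under (M), the Wick–Euler scheme converges to geometric fractional Brownian motion **if and only if $H>1/4$**.

Throughout, constants $C,c>0$ may change from line to line and never depend on $n$.

## 2. Wick calculus

We use standard facts about Wiener chaos, second quantization and the $S$-transform [J]. Write $F_k$ for the $k$th chaos component of $F$. For random matrices, and in particular for scalars and vectors, put

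$$\|F\|^2=\sup_{|v|=1}E|Fv|^2,\qquad\|F\|_{(\lambda)}^2=\sum_{k\ge0}\lambda^{2k}\|F_k\|^2\quad(\lambda\ge1).$$

Let $\mathcal G$ be the space on which all these norms are finite.

For $h$ in the first chaos, let $\exp^\diamond h=\exp(h-\frac12Eh^2)$ and $\mathcal SF(h)=E[F\exp^\diamond h]$. The transform $\mathcal S$ turns Wick products into ordinary products. Its values on a dense set of $h$ determine $F$.

Let $\mathcal D$ consist of those $h$ for which every $u_h^\alpha(t)=E[hB_t^\alpha]$ is $C^1$. This space is dense. Indeed, it contains every $h$ orthogonal to $B$. It also contains $-\int\varphi'(s)B_s^\alpha\,ds$ for $\varphi\in C_c^\infty(0,1)$, and these variables approximate each $B_t^\alpha$.

We use the $S$-transform definition of the Wick–Itô integral [Be]. Thus $X$ solves (1.2) if, for each $h\in\mathcal D$, the function $y(t)=\mathcal SX_t(h)$ solves

$$\dot y=\Big(A_0+\sum_\alpha\dot u_h^\alpha A_\alpha\Big)y,\qquad y(0)=x.$$

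Uniqueness follows from uniqueness for this ODE.

### 2.1 Decoupling

Call $F$ *local on $I$* if it is measurable with respect to the increments of $B$ within the interval $I$.

**Lemma 3.** *Let $F^1,\dots,F^m\in\mathcal G$ be matrices. Let $\mathcal K$ be any set of tuples $(k_1,\dots,k_m)$ of nonnegative integers with sum $k$. Then*

$$\Big\|\sum_{\mathcal K}F^m_{k_m}\diamond\cdots\diamond F^1_{k_1}\Big\|^2\le\Lambda^k\sum_{\mathcal K}\prod_r\|F^r_{k_r}\|^2\tag{2.1}$$

*holds with $\Lambda=m$. If $H<1/2$ and the $F^r$ are local on non-overlapping intervals, it holds with $\Lambda=2$, for every $m$.*

*Proof.* Suppose $F^r$ is measurable with respect to a closed subspace $\mathcal H_r$ of the first chaos, and that

$$\Big\|\sum_r h_r\Big\|^2\le\Lambda\sum_r\|h_r\|^2\qquad(h_r\in\mathcal H_r).$$

Realize the orthogonal sum $\bigoplus_r\mathcal H_r$ by independent copies. The summation map from this space to the first chaos has norm at most $\sqrt\Lambda$. Its second quantization preserves Wick products and has norm at most $\Lambda^{k/2}$ on the $k$th chaos.

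For the independent copies, the Wick products in (2.1) are ordinary products. Different tuples give matrices with mutually orthogonal entries, and $\|\cdot\|$ is submultiplicative on independent matrices. This proves (2.1).

The choice $\Lambda=m$ is always admissible. For $H<1/2$ and a step function $f$, extended by zero to $\mathbb R$,

$$E\Big(\int f\,dB^\alpha\Big)^2=\frac{H(1-2H)}2\iint_{\mathbb R^2}(f(u)-f(v))^2|u-v|^{2H-2}\,du\,dv.$$

To check this, compute both sides for indicators of intervals and polarize. If the $f_r$ have disjoint supports, at most two of the numbers $f_r(u)-f_r(v)$ are nonzero. Hence $\Lambda=2$ is admissible, after summing over $\alpha$ and taking closures. ∎

With the same $\Lambda$, we obtain

$$\|F^m\diamond\cdots\diamond F^1\|_{(\lambda)}\le\prod_r\|F^r\|_{(\lambda\sqrt\Lambda)},\tag{2.2}$$

$$\Big\|\sum_rF^r_k\Big\|^2\le\Lambda^k\sum_r\|F^r_k\|^2\qquad(k\ge1).\tag{2.3}$$

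For (2.3), apply (2.1) to $\mathrm{Id}+F_k^r$ and the tuples with one nonzero entry. By (2.2), $\mathcal G$ is an algebra.

### 2.2 Transfer to the random walk

Results related to the following lemma appear in [BP2].

**Lemma 4.** *The map $J_n$ is a degree-preserving $L^2$ contraction, and $J_n(F\diamond G)=J_nF\diamond J_nG$ on $\mathcal G$. For every square-integrable random vector $F$ measurable with respect to $W$, we have $J_nF\Rightarrow F$.*

*Proof.* The $\zeta_U$ are orthonormal, and $\zeta_U$ lies in chaos $|U|$. This gives the first assertion.

The number $E[F\zeta_U]$ is the coefficient of $\prod_{\iota\in U}y_\iota$ in $\mathcal SF(\sum_\iota y_\iota\zeta_\iota)$. Square-free coefficients of power series multiply by the discrete Wick rule, so $J_n$ is multiplicative.

Let $h=\sum_\alpha\int f_\alpha\,dW^\alpha$ with continuous $f_\alpha$. Then

$$J_n\exp^\diamond h=\prod_\iota(1+h_\iota\xi_\iota),\qquad h_\iota=E[h\zeta_\iota]=O(n^{-1/2}).$$

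In probability, $\max_\iota|h_\iota\xi_\iota|\to0$ and $\sum_\iota h_\iota^2\xi_\iota^2\to Eh^2$. Taking logarithms and applying Lindeberg's theorem gives convergence to $\exp^\diamond h$, jointly for finitely many $h$. These exponentials span a dense subspace of $L^2$, and the $J_n$ are contractions. The general case follows by approximation [Bi, Theorem 3.2]. ∎

Since $J_n\delta_l^\alpha=\Delta_l^\alpha$, we have $X^n=J_n\hat X^n$. We record three further facts.

*Moments.* If $p\ge2$ and $E|\xi|^p<\infty$, there is $\lambda_p\ge1$ such that $\|Q\|_{L^p}\le\lambda_p^k\|Q\|_{L^2}$ for every Walsh polynomial of degree at most $k$ [KS, MOO]. Summing over degrees gives

$$\|J_nF\|_{L^p}\le C\|F\|_{(2\lambda_p)}.\tag{2.4}$$

Gaussian hypercontractivity gives the analogous bound for $\|F\|_{L^p}$, for every $p$.

*Products.* For homogeneous Walsh polynomials of degrees $a$ and $b$, Cauchy–Schwarz applied to each coefficient gives

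$$\|Q\diamond Q'\|_{L^2}\le2^{(a+b)/2}\|Q\|_{L^2}\|Q'\|_{L^2}.\tag{2.5}$$

*Tightness.* Suppose step processes $Z^n$ have bounded initial values and satisfy, at grid points,

$$\|Z_t^n-Z_s^n\|_{L^p}\le C|t-s|^H,\qquad pH>1.\tag{2.6}$$

Then they are tight, and all limits are continuous. Indeed, their linear interpolations satisfy Kolmogorov's criterion, and their largest jump has $p$th moment $O(n^{1-pH})$.

## 3. An extension lemma for Wick products

The next lemma is in the spirit of Lyons' extension theorem [Ly]. As in stochastic sewing [Lê], orthogonality lowers the critical exponent from $1$ to $1/2$. Here the orthogonality comes from Lemma 3.

Let $H<1/2$. Let $M^1,\dots,M^n\in\mathcal G$ be matrices such that $M^j$ is local on the $j$th cell and $M_0^j=\mathrm{Id}$. For $I=[t_a,t_b]$ put

$$M(I)=M^b\diamond\cdots\diamond M^{a+1}.$$

**Lemma 5.** *Let $\gamma>0$ and $K\ge1$. Suppose that*

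1. *$\|M_k^j\|\le K^k(nk)^{-\gamma k}$ for all $j$ and all $k\ge1$;*
2. *$\|M(I)_k\|\le K^k|I|^{\gamma k}$ for all grid intervals $I$ and $1\le k\le1/(2\gamma)$.*

*Then there is $C=C(K,\gamma)$ such that, for all grid intervals $I$ and all $k\ge1$,*

$$\|M(I)_k\|\le C^k(|I|/k)^{\gamma k}.$$

*Proof.* **Step 1: an exponential bound.** Put $N_k=\max_I|I|^{-\gamma k}\|M(I)_k\|$. This is finite, and $N_0=1$. Let $k_*$ be the least integer greater than $1/(2\gamma)$. Fix $m\ge2$ so large that $\rho=2(2/m)^{2\gamma}$ satisfies $m\rho^{k_*}\le1/2$. In particular $\rho<1$.

If $I$ has fewer than $m$ cells, split it into cells. There are at most $m^k$ tuples in (2.1), so assumption 1 gives

$$\|M(I)_k\|^2\le(2mK^2)^k|I|^{2\gamma k}.$$

Otherwise, split $I$ into $m$ grid intervals of length at most $2|I|/m$. Then (2.1) gives

$$|I|^{-2\gamma k}\|M(I)_k\|^2\le\rho^k(mN_k^2+\Sigma_k),\qquad\Sigma_k=\sum_{\substack{k_1+\dots+k_m=k\\ \text{all }k_r<k}}\ \prod_rN_{k_r}^2.$$

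For $k\ge k_*$, the term $m\rho^kN_k^2$ can be absorbed, and therefore

$$N_k^2\le\max\{(2mK^2)^k,\ 2\rho^k\Sigma_k\}.\tag{3.1}$$

Together with assumption 2, this bounds each $N_k$ in terms of $k,K,\gamma$ alone.

Choose $k^\circ\ge k_*$ such that $2\rho^k(k+1)^m\le1$ for $k>k^\circ$. Then choose $C_0=C_0(K,\gamma)\ge\sqrt{2m}\,K$ such that $N_k\le C_0^k$ for $k\le k^\circ$. The sum $\Sigma_k$ has at most $(k+1)^m$ terms, so induction in (3.1) gives $N_k\le C_0^k$ for all $k$.

**Step 2: factorial decay.** Suppose $I$ has $L$ cells. If $L\ge k$, split it into $k$ grid intervals of length at most $2|I|/k$. There are at most $4^k$ tuples in (2.1), so Step 1 gives

$$\|M(I)_k\|^2\le8^kC_0^{2k}(2|I|/k)^{2\gamma k}.$$

If $L<k$, split $I$ into cells. There are again at most $4^k$ tuples. Convexity of $y\log y$ gives $\prod_rk_r^{k_r}\ge(k/L)^k$, with $0^0=1$. By assumption 1,

$$\|M(I)_k\|^2\le8^kK^{2k}\big(L/(nk)\big)^{2\gamma k}=8^kK^{2k}(|I|/k)^{2\gamma k}.\qquad∎$$

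## 4. Proof of Theorem 1(a) and (b)

We first remove the drift. Define $\Pi(t)$ and $\Pi_l$ by

$$\dot\Pi=A_0\Pi,\qquad\Pi_l=\big(\mathrm{Id}+A_0(t_{l-1})/n\big)\Pi_{l-1},\qquad\Pi(0)=\Pi_0=\mathrm{Id}.$$

Then $|\Pi_l-\Pi(t_l)|\le C/n$. We may assume $n$ is large, so that the $\Pi_l$ have uniformly bounded inverses. Put

$$G_\alpha=\Pi^{-1}A_\alpha\Pi,\qquad G_{\alpha,j}=\Pi_j^{-1}A_\alpha(t_{j-1})\Pi_{j-1},\qquad\Psi^j=\mathrm{Id}+\sum_\alpha G_{\alpha,j}\delta_j^\alpha.$$

The $G_\alpha$ are Lipschitz, and $|G_\alpha-G_{\alpha,j}|\le C/n$ on the $j$th cell. With the product notation of Section 3,

$$\hat X^n_{t_l}=\Pi_l\Psi([0,t_l])x.$$

**Proposition 6.** *Let $H>1/4$. For each interval $I\subset[0,1]$ there is a matrix $\Phi(I)\in\mathcal G$, local on $I$, whose $S$-transform at $h\in\mathcal D$ is the propagator over $I$ of $\dot y=\sum_\alpha\dot u_h^\alpha G_\alpha y$. For every $\lambda$,*

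$$\|\Phi(I)-\mathrm{Id}\|_{(\lambda)}\le C_\lambda|I|^H.$$

*For grid intervals,*

$$\|\Psi(I)-\mathrm{Id}\|_{(\lambda)}\le C_\lambda|I|^H,\qquad\|\Phi(I)-\Psi(I)\|_{(\lambda)}\le C_\lambda r_n.$$

The description of the $S$-transform implies the flow property $\Phi([s,u])=\Phi([t,u])\diamond\Phi([s,t])$.

*Proof for $1/4<H<1/2$.*

**Stability.** For Lipschitz $f$, integration by parts gives

$$\int_s^tf\,dB^\alpha=f(t)(B^\alpha_t-B^\alpha_s)-\int_s^tf'(u)(B^\alpha_u-B^\alpha_s)\,du.$$

The norm of this integral is at most $(|f(t)|+\mathrm{Lip}(f)|t-s|)\,|t-s|^H$. Consequently

$$e^j:=\sum_\alpha\int_{t_{j-1}}^{t_j}(G_\alpha-G_{\alpha,j})\,dB^\alpha\quad\text{satisfies}\quad\sum_{j:\ \text{cell }j\subset I}\|e^j\|\le C|I|n^{-H}.\tag{4.1}$$

It follows that $\|\Psi(I)_1\|\le C|I|^H$. Since $1/(2H)<2$, Lemma 5 applies with $\gamma=H$ and gives

$$\|\Psi(I)_k\|\le C^k(|I|/k)^{Hk}.\tag{4.2}$$

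**Existence.** For an arbitrary interval $I$, let $I_n$ be the largest grid interval contained in it. By (4.2), the matrices $\Psi(I_n)$ are bounded in $L^2$. Their $S$-transforms at $h\in\mathcal D$ are Euler products for a linear ODE with continuous coefficients, and they converge to its propagator. Hence $\Psi(I_n)$ converges weakly in $L^2$. Call the limit $\Phi(I)$.

Locality and the bounds (4.2) pass to weak limits. Moreover $\Phi(I)_0=\mathrm{Id}$, and (4.1) gives $\Phi(I)_1=\sum_\alpha\int_IG_\alpha\,dB^\alpha$.

**Error.** Let $\Phi^j$ be $\Phi$ of the $j$th cell, and set

$$M^j=\begin{pmatrix}\Phi^j&r_n^{-1}(\Phi^j-\Psi^j)\\0&\Psi^j\end{pmatrix}.$$

Multiplying these matrices gives

$$M(I)=\begin{pmatrix}\Phi(I)&r_n^{-1}(\Phi(I)-\Psi(I))\\0&\Psi(I)\end{pmatrix}.$$

We verify the assumptions of Lemma 5 with $\gamma=1/4$. Since $n^{-H}\le r_n\le1$, estimate (4.1) gives

$$\|M(I)_1\|\le C|I|^H.\tag{4.3}$$

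For $k\ge2$, the bound (4.2) for $\Phi^j$ gives

$$\|M_k^j\|\le C^kr_n^{-1}(nk)^{-Hk}=C^kn^{-1/2-(k-2)H}k^{-Hk}\le C^k(nk)^{-k/4}.\tag{4.4}$$

It remains to check assumption 2 for $k=2$. With $\widetilde M^j=\mathrm{Id}+M_1^j$,

$$M(I)_2=\widetilde M(I)_2+\sum_{j:\ \text{cell }j\subset I}M_2^j.$$

By (4.3), Lemma 5 applies to $\widetilde M$ with $\gamma=H$. The first term therefore has norm at most $C|I|^{2H}\le C|I|^{1/2}$. By (2.3) and (4.4), the second also has norm at most $C|I|^{1/2}$.

Lemma 5 now yields $\|(\Phi(I)-\Psi(I))_k\|\le r_nC^kk^{-k/4}$. Summing this estimate and (4.2) over $k$ proves the proposition in this range.

*Proof for $H\ge1/2$.* The covariance measure of $dB^\alpha$ is nonnegative. It equals $H(2H-1)|u-v|^{2H-2}du\,dv$ for $H>1/2$, and Lebesgue measure on the diagonal for $H=1/2$. A $k$-fold Wiener integral with bounded symmetric kernel has variance $k!$ times the squared norm defined by the $k$th tensor power of this measure. Pointwise bounds on kernels therefore give bounds on variances.

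Define $\Phi(I)_k$ as the multiple integral with respect to $B$, summed over $\alpha_1,\dots,\alpha_k$, of

$$\mathbf 1_{\{s_1<\dots<s_k,\ s_i\in I\}}\,G_{\alpha_k}(s_k)\cdots G_{\alpha_1}(s_1).$$

The $S$-transforms of these integrals are the terms of the Picard series of the ODE. The kernel of $\Psi(I)_k$ is obtained by replacing $G_\alpha$ with $G_{\alpha,j}$ on cell $j$ and deleting the points with two coordinates in the same cell.

Both symmetrized kernels are bounded by $(C^k/k!)\mathbf 1_{I^k}$. Thus both integrals have norm at most $C^k|I|^{Hk}/\sqrt{k!}$. The symmetrized difference is bounded by

$$\frac{C^k}{k!}\Big(\frac kn+\sum_{a<b}\chi_n(s_a,s_b)\Big),$$

where $\chi_n(u,v)$ indicates that $u$ and $v$ lie in the same cell. The squared tensor norm of $\chi_n$ is

$$\sum_{i,j}(E\delta_i^1\delta_j^1)^2\le Cn^{1-4H}\sum_{h=1}^nh^{4H-4}\le Cr_n^2.$$

Since $1/n\le Cr_n$, we obtain $\|(\Phi(I)-\Psi(I))_k\|\le C^kr_n/\sqrt{k!}$. Summing over $k$ completes the proof. ∎

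*Proof of Theorem 1(a), (b).* The process $X_t=\Pi(t)\Phi([0,t])x$ solves (1.2). Proposition 6, the flow property and (2.2) give

$$\|X_t-X_s\|_{(\lambda)}\le C_\lambda|t-s|^H,\qquad\max_l\|\hat X^n_{t_l}-X_{t_l}\|_{(\lambda)}\le C_\lambda r_n.\tag{4.5}$$

The first bound also holds for $\hat X^n$ at grid points. Hypercontractivity gives a continuous version of $X$ and, with (2.4), both estimates in (b).

By (4.5), $X_t^n=J_nX_t+o_{L^2}(1)$ for every $t$, and the same holds for $B_t^n$. Lemma 4 gives convergence of finite-dimensional distributions. Under (M), estimate (2.4) gives (2.6), and hence tightness. ∎

**Remark.** Because (4.5) holds for every $\lambda$, the $k$th component may be multiplied by any coefficient bounded by $C^{k+1}$. So, for the Euler scheme and every $H>1/4$,

$$\sup_t\|F^n_t-\bar F_t^n\|_{L^2}\le Cr_n.$$

This improves [BP1, Proposition 4] for all the series considered there.

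## 5. Wick variations of the walk

From now on $d=1$ and $N=\lfloor nt\rfloor$. By homogeneity of the kernel,

$$\Delta_l=n^{-H}\sum_{i\le l}a_{l,i}\xi_i,\qquad a_{l,i}=\int_{i-1}^i\big(z(l,s)-z(l-1,s)\big)\,ds.$$

The $a_{l,i}$ do not depend on $n$ and vanish for $i>l$. Define

$$V^n_{t,k}=\sum_{l\le N}\Delta_l^{\diamond k}=k!\,n^{-kH}\sum_{|U|=k}T_N(U)\,\xi_U,\qquad T_N(U)=\sum_{l\le N}\prod_{i\in U}a_{l,i}.\tag{5.1}$$

Differentiating (1.1) gives

$$\partial_tz(t,s)=c_H(H-\tfrac12)(t/s)^{H-1/2}(t-s)^{H-3/2}.\tag{5.2}$$

**Lemma 7.** *Let $H<1/2$. There is a summable sequence $(\beta_j)_{j\ge0}$ with $|a_{l,i}|\le\beta_{l-i}$. For $D\in\mathcal P_q$, we have $T_N(i-D)\to\tau(D)$ as $\min(i,N-i)\to\infty$. Moreover, $|T_N(i-D)|\le\bar\tau(D)$ for a summable family $\bar\tau$, and every $\tau(D)$ is nonzero. In particular $0<\sigma<\infty$.*

*Proof.* The function $z(l,\cdot)-z(l-1,\cdot)$ has $L^2$ norm $1$, so $|a_{l,i}|\le1$. For $l-i\ge2$, formula (5.2) gives $|a_{l,i}|\le C(l-i-1)^{H-3/2}$. This proves the first assertion.

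Let $s\to\infty$ with $t-s$ bounded. Then $t/s\to1$, and the second term in (1.1) is $O(1/s)$. Hence $a_{i+j,i}\to\theta_j$ as $i\to\infty$, for each fixed $j$. Now

$$T_N(i-D)=\sum_{j=0}^{N-i}\prod_{h\in D}a_{i+j,\,i-h}.$$

Dominated convergence gives the limit. The bound holds with $\bar\tau(D)=\sum_j\prod_{h\in D}\beta_{j+h}$, and $\sum_D\bar\tau(D)\le(\sum_j\beta_j)^q$.

The sequence $(g_j)_{j\ge0}$ is strictly convex and decreases to zero. Thus $\sum_j\theta_j=0$, and for $j\ge1$ the $\theta_j$ are negative with strictly decreasing absolute values. The sequence $w_j=\prod_{h\in D\setminus\{0\}}|\theta_{j+h}|$ is therefore strictly decreasing, and

$$(-1)^{q-1}\tau(D)=\sum_{j\ge0}\theta_jw_j=\sum_{j\ge1}|\theta_j|(w_0-w_j)>0.\qquad∎$$

**Lemma 8.** *Let $H<1/2$ and $\Theta_t^n=\varepsilon_n^{-1}V^n_{t,q}$. Then $E\Theta_s^n\Theta_t^n\to\sigma^2\min(s,t)$. Under (M), any finite family of discrete Wick polynomials in values of $B^n$ and $\Theta^n$ converges jointly in law to the same Gaussian Wick polynomials in values of $B$ and $\sigma\widetilde W$.*

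*Proof.* **Independent blocks.** Partition $\{1,\dots,n\}$ into consecutive blocks of length $\lfloor\sqrt n\rfloor$, the last possibly shorter. By (5.1),

$$\Theta_t^n=\frac{q!}{\sqrt n}\sum_{D\in\mathcal P_q}\ \sum_{\max D<i\le N}T_N(i-D)\,\xi_{i-D}.$$

Replace $T_N(i-D)$ by $\tau(D)$ when $i-D$ lies in one block, and by $0$ otherwise. For fixed $D$, Lemma 7 shows that the squared $L^2$ error tends to zero. That error is at most $4(q!)^2\bar\tau(D)^2$, and different $D$ contribute orthogonally. The total error is therefore $o_{L^2}(1)$.

This gives the covariance limit. It also writes $\Theta_t^n$, up to $o_{L^2}(1)$, as a sum of independent block terms, each of variance $O(n^{-1/2})$.

The variable $B_t^n$ is already a sum of independent block terms. Since $z(N/n,\cdot)\to z(t,\cdot)$ in $L^2$, the largest block variance tends to zero, and the covariances of $B^n$ converge to those of $B$. Finally, $B^n$ and $\Theta^n$ are uncorrelated because they have different degrees.

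Let $G^n$ be a fixed linear combination of values of $B^n$ and $\Theta^n$. Let $v$ be the variance of the corresponding combination of values of $B$ and $\sigma\widetilde W$. We have shown that

$$G^n=\sum_r\eta_r+o_{L^2}(1),\qquad\max_rE\eta_r^2\to0,\qquad\sum_rE\eta_r^2\to v.$$

Here the $\eta_r$ are centered Walsh polynomials of degree at most $q$ in disjoint blocks.

Condition (M) gives a moment of some order $p\in(2,4]$. Hypercontractivity then gives $\sum_rE|\eta_r|^p\to0$. Hence $G^n\Rightarrow N(0,v)$ by Lyapunov's theorem. The same moment bound gives $\max_r|\eta_r|\to0$ and $\sum_r\eta_r^2\to v$ in probability.

**Wick powers.** Let $e_k(\eta)$ be the $k$th elementary symmetric polynomial in the $\eta_r$. It is the same whether computed with ordinary or Wick products, because the blocks are disjoint. For $j\ge2$, orthogonality and (2.5) give

$$\Big\|\sum_r\eta_r^{\diamond j}\Big\|_{L^2}^2\le C_j\sum_r\|\eta_r\|_{L^2}^{2j}\to0.$$

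Newton's identities in the Wick algebra, together with (2.5), yield

$$k!\,e_k(\eta)=(G^n)^{\diamond k}+o_{L^2}(1).$$

For ordinary products, $\sum_r\eta_r^2\to v$ and $\sum_r\eta_r^j\to0$ for $j\ge3$, in probability. Newton's identities now yield

$$k!\,e_k(\eta)=h_{k,v}(G^n)+o_P(1),$$

where the Hermite polynomials are defined by $\sum_kh_{k,v}(y)s^k/k!=e^{sy-vs^2/2}$.

Thus $(G^n)^{\diamond k}-h_{k,v}(G^n)\to0$ in probability. Every polynomial is a linear combination of powers of linear forms. The Cramér–Wold device and the continuous mapping theorem complete the proof. ∎

*Proof of Theorem 1(c).* The degree-two component of $X_1^n-J_nX_1$ is $-\frac12V_{1,2}^n$. For $H<1/2$, its norm is asymptotic to $\sigma r_n/2$, by Lemma 8 with $q=2$.

For $H>1/2$, formula (5.2) shows that all $a_{l,i}$ are nonnegative and that $a_{l,i}\ge c(l-i+1)^{H-3/2}$ for $l>i$. Let $i\le n/2$ and $1\le h\le n/4$. Summing over $i+h<l\le i+2h$ gives $T_n(\{i,i+h\})\ge ch^{2H-2}$. Hence

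$$\|V_{1,2}^n\|_{L^2}^2\ge cn^{1-4H}\sum_{h\le n/4}h^{4H-4}\ge cr_n^2.\qquad∎$$

## 6. Proof of Theorem 2(i) and (ii)

Write $\log R(y)=y+\sum_{k\ge q}\kappa_ky^k$, so that $\kappa_q=\kappa$. Walsh polynomials without constant term are nilpotent for $\diamond$. Identities of formal power series therefore apply, and for every $H$,

$$S_t^n=\exp^\diamond\Big(B_t^n+\sum_{k\ge q}\kappa_kV_{t,k}^n\Big).\tag{6.1}$$

Here $\exp^\diamond$ denotes the exponential series in the discrete Wick algebra. In the rest of this section $\varepsilon_n\le1$.

**Fixed degrees.** By (2.3) and Lemma 4, $\|V_{t,k}^n\|_{L^2}^2\le2^kk!\,n^{1-2kH}$. For fixed $k>q$, the norm of $V^n_{t,k}$ is thus $O(\varepsilon_nn^{-H})$. From (6.1) and (2.5), for each fixed $k$,

$$S_{t,k}^n=\sum_{a+qb=k}\frac{(\kappa\varepsilon_n)^b}{a!\,b!}(B_t^n)^{\diamond a}\diamond(\Theta_t^n)^{\diamond b}+O_{L^2}(\varepsilon_nn^{-H}).\tag{6.2}$$

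In case (ii), $\varepsilon_n=1$ and all terms of the sum survive. In case (i), $\varepsilon_n\to0$. The term $b=0$ then gives the limit, and the term $b=1$ gives the normalized error. Lemma 8 proves the asserted finite-dimensional convergence for the series truncated at any fixed degree.

**Uniform bounds.** Put $f(y)=R(y)e^{-y}=1+\sum_{k\ge q}f_ky^k$. Then $|f_k|\le C^k/k!$, so

$$\|f^\diamond(\delta_j)\|_{(\sqrt2\lambda)}^2=1+\sum_{k\ge q}f_k^2\,k!\,(2\lambda^2)^kn^{-2kH}\le1+C_\lambda n^{-2qH}.$$

Let $Y(I)$ be the Wick product of the $f^\diamond(\delta_j)$ over the cells of $I$. Its constant term is $1$. By (2.2) with $\Lambda=2$,

$$\|Y(I)-1\|_{(\lambda)}^2\le(1+C_\lambda n^{-2qH})^{n|I|}-1\le C'_\lambda\varepsilon_n^2|I|.\tag{6.3}$$

At grid times define

$$\hat S_t=\exp^\diamond(B_t)\diamond Y([0,t]),\qquad\hat E_t=\varepsilon_n^{-1}\exp^\diamond(B_t)\diamond\big(Y([0,t])-1\big).$$

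Their images under $J_n$ are $S_t^n$ and $\varepsilon_n^{-1}(S_t^n-\exp^\diamond B_t^n)$. We have

$$\|\exp^\diamond(B_t-B_s)-1\|_{(\lambda)}\le C_\lambda|t-s|^H,\qquad Y([0,t])-Y([0,s])=Y([0,s])\diamond\big(Y([s,t])-1\big).$$

By (6.3) and (2.2), both $\hat S$ and $\hat E$ are bounded and $H$-Hölder on the grid in every norm $\|\cdot\|_{(\lambda)}$, uniformly in $n$.

These bounds persist after multiplying the $k$th component by $c_{n,k}$. The tails of the series for $F^n$ and $\varepsilon_n^{-1}(F^n-\bar F^n)$ are therefore small in $L^2$, uniformly in $n$. The limiting series converge in $L^2$ by orthogonality. This removes the truncation. Finally, (2.4) gives (2.6) for both processes, and hence tightness. ∎

## 7. Proof of Theorem 2(iii)

Now $\varepsilon_n\to\infty$. Fix $t>0$. By (6.1),

$$S_{t,q}^n=(B_t^n)^{\diamond q}/q!+\kappa\varepsilon_n\Theta_t^n.$$

Lemma 8 and $\sigma>0$ give $|S_{t,q}^n|\to\infty$ in probability.

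To prove $S_t^n\to0$, we show that, after a truncation, $S_t^n$ is the density of a probability measure that is asymptotically singular to $P$.

**Step 1: truncation.** Let $p$ be as in (M), so that $p>1/H>4$. Put $L=n^{1/p}=o(n^H)$, and let $\mu=E[\xi;|\xi|\le L]=o(L^{1-p})$.

Start with $\xi_i\mathbf 1_{\{|\xi_i|\le L\}}$. Using an independent coin, replace it by $-L\operatorname{sgn}\mu$ with probability $|\mu|/(L+|\mu|)=o(1/n)$. The resulting variables $\xi_i'$ are i.i.d. and satisfy

$$|\xi_i'|\le L,\quad E\xi_i'=0,\quad v:=E(\xi_i')^2\to1,\quad E|\xi_i'|^3\le C,\quad nP(\xi_i'\ne\xi_i)\to0.$$

Write $S_t^n=\sum_Us_U\xi_U$. It suffices to prove that $S'=\sum_Us_U\xi'_U$ tends to zero in probability. Note that $ES'=1$.

**Step 2: $S'>0$ for large $n$.** We use the deletion recursion familiar from monomer–dimer models [HL]. Let $m=\deg R$. Form a hypergraph with one vertex for each step $l\le N$ and a separate vertex for each innovation $i\le N$. An edge consists of a step $l$ and a set $U$ of between $1$ and $m$ innovations. Give it the weight

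$$w_{l,U}=R^{(|U|)}(0)\prod_{i\in U}\big(n^{-H}a_{l,i}\xi_i'\big).$$

For a vertex set $\mathcal V$, let $\mathcal Z(\mathcal V)$ be the sum, over all families of pairwise disjoint edges inside $\mathcal V$, of the product of their weights. The empty family contributes $1$. Expanding the Wick product that defines $S_t^n$ shows that $S'$ equals $\mathcal Z$ of the full vertex set.

By Lemma 7, the row and column sums of $(|a_{l,i}|)$ are bounded. Therefore, for large $n$ and every vertex $o$,

$$\sum_{e\ni o}|w_e|\le CLn^{-H}\le2^{-m-1}.$$

We claim that $\mathcal Z(\mathcal V)\ge\frac12\mathcal Z(\mathcal V\setminus\{o\})>0$ whenever $o\in\mathcal V$. We use induction on $|\mathcal V|$ and the identity

$$\mathcal Z(\mathcal V)=\mathcal Z(\mathcal V\setminus\{o\})+\sum_{o\in e\subset\mathcal V}w_e\,\mathcal Z(\mathcal V\setminus e).$$

An edge has at most $m+1$ vertices, so the induction hypothesis gives $0<\mathcal Z(\mathcal V\setminus e)\le2^m\mathcal Z(\mathcal V\setminus\{o\})$. The claim follows.

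Thus $dQ=S'\,dP$ is a probability measure. For $\chi_U=\prod_{i\in U}(\xi_i'/v)$, orthogonality gives $E_Q\chi_U=s_U$.

**Step 3: the coefficients.** Write the exponent in (6.1) as $\sum_{U\ne\emptyset}u_U\xi_U$. Expanding the exponential gives

$$s_U=\sum_{\pi\text{ a partition of }U}\ \prod_{U'\in\pi}u_{U'}.\tag{7.1}$$

We have $\sum_iu_{\{i\}}^2=E(B_t^n)^2\le1$. Also $u_U=0$ for $1<|U|<q$, and $u_U=\kappa_kk!\,n^{-kH}T_N(U)$ for $|U|=k\ge q$. By Lemma 7,

$$\sum_{U\ni i,\ |U|=k}|T_N(U)|\le\Big(\sum_j\beta_j\Big)^k.$$

Consequently

$$\sup_i\sum_{U\ni i,\ |U|\le2q}|u_U|\le C,\qquad\text{and}\qquad |s_U|\le C\ \text{ for }|U|\le2q.\tag{7.2}$$

**Step 4: a statistic separating $P$ and $Q$.** For $1\le r\le\lfloor N/q\rfloor$, let $U_r=\{(r-1)q+1,\dots,rq\}$, and put $Z=\sum_r\chi_{U_r}$. Under $P$, this statistic has mean zero and variance $O(n)$.

By (7.1), $s_{U_r}=u_{U_r}+\prod_{i\in U_r}u_{\{i\}}$. The sum over $r$ of the absolute values of these products is at most $\sum_iu_{\{i\}}^2\le1$. With $D_0=\{0,\dots,q-1\}$, Lemma 7 gives

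$$m_n:=E_QZ\sim\kappa\,(q-1)!\,\tau(D_0)\,t\,n^{1-qH}.$$

Since $\tau(D_0)\ne0$ and $qH<1/2$, we have $n/m_n^2\to0$.

We next bound the variance under $Q$. For the diagonal terms, (7.2) gives

$$E_Q\chi_{U_r}^2=v^{-2q}\sum_{U\subset U_r}s_U\,\big(E(\xi'_1)^3\big)^{|U|}v^{q-|U|}\le C.$$

For $r\ne r'$, the covariance of $\chi_{U_r}$ and $\chi_{U_{r'}}$ under $Q$ is $s_{U_r\cup U_{r'}}-s_{U_r}s_{U_{r'}}$. In (7.1), only partitions having a part that meets both sets remain after this subtraction. Hence

$$|\operatorname{Cov}_Q(\chi_{U_r},\chi_{U_{r'}})|\le C\sum_{\substack{U\subset U_r\cup U_{r'}\\U\text{ meets both}}}|u_U|.$$

For fixed $r$, each such $U$ determines $r'$. By (7.2), the sum of these bounds over $r'\ne r$ is at most $C$. Therefore $\operatorname{Var}_QZ=O(n)$.

Let $\Omega_n=\{|Z|\le|m_n|/2\}$. Chebyshev's inequality gives $P(\Omega_n^c)\to0$ and $Q(\Omega_n)\to0$. For every $\epsilon>0$,

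$$P(S'>\epsilon)\le P(\Omega_n^c)+\epsilon^{-1}E[S';\Omega_n]=P(\Omega_n^c)+\epsilon^{-1}Q(\Omega_n)\longrightarrow0.$$

Since $S'>0$, this proves $S'\to0$ in probability and completes the proof of Theorem 2. ∎
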